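\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Simple Approximation Algorithm for Correlation Clustering\\
on Complete and Complete $k$-partite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chawla, Makarychev, Schramm and
Yaroslavtsev (STOC'15) on approximating correlation clustering in deterministic
polynomial time. One argument covers both parts of the theorem, with a better
factor in each:
\begin{itemize}
\item On complete graphs, any constant above $2$ can replace $2.06-\varepsilon$.
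\item On complete $k$-partite graphs, any constant above $2$ can replace $3$.
\end{itemize}
Factors below $2$ are known for complete graphs, through longer proofs. For
complete $k$-partite graphs, even bipartite ones, we know of no earlier factor
below $3$. The algorithm is a local search that finds its moves by linear
programming, and its analysis comes down to one variance estimate.
\end{abstract}

\section{Introduction}
In the \emph{correlation clustering} problem, we are given a graph on $n$
vertices with each edge marked positive or negative, and we must partition the
vertices into clusters, as many as we like. A positive edge is \emph{violated}
if its endpoints are in different clusters, and a negative edge is violated if
they are in the same cluster. The \emph{cost} of a clustering is the number of
edges it violates, and $\OPT$ is the minimum cost.

On general graphs the problem is as hard to approximate as
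multicut~\cite{DEFI06}, so most work concerns graphs with more structure.
Complete graphs model data in which all pairs of objects have been compared.
Complete $k$-partite graphs model objects of $k$ kinds, such as customers and
products, where the comparisons are between objects of different kinds. A
complete graph is the special case in which every part is a single vertex.

Bansal, Blum and Chawla~\cite{BBC04} found a constant factor approximation for
complete graphs, and the factor was lowered to $4$ in~\cite{CGW05} and to $2.5$
in~\cite{ACN08}. For complete bipartite graphs, factors $11$ and $4$ were
obtained in~\cite{A04} and~\cite{AALZ12}. Chawla, Makarychev, Schramm and
Yaroslavtsev~\cite{CMSY15} improved on both lines of work by rounding the
standard LP relaxation with carefully tuned functions. Their proof examines
four types of triangles for complete graphs, with many subcases and numerically
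located roots of polynomials, and seven types for complete $k$-partite graphs.
It then derandomizes the algorithm.

\subsection{Our Results}
We give a new proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{CMSY15}}]\label{thm:cmsy}
For some constant $0<\varepsilon<0.01$, correlation clustering can be
approximated in deterministic polynomial time within a factor of
$2.06-\varepsilon$ on complete graphs, and within a factor of $3$ on complete
$k$-partite graphs.
\end{theorem}

We derive it from the following statement, in which $k$ need not be a constant.

\begin{theorem}\label{thm:main}
Let $\delta\le 1/4$ be the reciprocal of a positive integer. Correlation
clustering on complete $k$-partite graphs, and in particular on complete
graphs, has a deterministic $(2+10\delta)$-approximation algorithm with running
time $n^{O(1/\delta^2)}$.
\end{theorem}

Taking $\delta=1/200$ gives the factor $2.05$ on both classes, which proves
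Theorem~\ref{thm:cmsy}. The only outside result we use is that linear programs
can be solved in deterministic polynomial time. Table~\ref{table:results}
compares the factors.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
& \textsc{Factor in~\cite{CMSY15}} & \textsc{Best Earlier Factor} & \textsc{Our Factor}\\
\hline
Complete & $2.06-\varepsilon$ & $1.387$~\cite{GS26} & any constant $>2$\\
\hline
Bipartite, $k$-partite & $3$ & $3$~\cite{CMSY15} & any constant $>2$\\
\hline
\end{tabular}
\caption{The earlier factors known to us, and those of Theorem~\ref{thm:main}.}
\label{table:results}
\end{table}

The approach of~\cite{CMSY15} keeps two advantages that lie outside the
statement of Theorem~\ref{thm:cmsy}. It solves a single LP, whereas our running
time is a polynomial of very large degree. It also compares its output with the
value of the standard LP, and so bounds the integrality gap, whereas we compare
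ours with $\OPT$. Some such change is needed to go below $3$, since the
standard LP has integrality gap $3$ on complete bipartite graphs~\cite{CMSY15}.

\subsection{Our Methodology}
We start from the local search of Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan
and Zhang~\cite{CLPTYZ24}, in which a move turns an arbitrary set of vertices
into a new cluster. They observed that a local optimum costs at most $2\,\OPT$.
The difficulty is to find a good move, which means minimizing a quadratic
function over all sets of vertices.

Arora, Karger and Karpinski~\cite{AKK99} attack such problems by trying all
small samples of the unknown set, and using each sample to replace the
quadratic function by a linear one. Applied directly, this gives an additive
error proportional to $n^2$, which can be far larger than $\OPT$.

Our contribution is a way to make the error multiplicative. We replace the
quadratic function by a piecewise linear upper bound, in which each vertex pays
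for sampling error in one direction only. We then weight the sample so that it
slightly \emph{overstates} the size of the unknown set. This gives every
vertex, inside or outside the set, a margin against the costly direction. A
vertex then pays roughly its variance divided by its margin, and the variance is
controlled by the number of violated edges between that vertex and the set.

\subsection{Other Related Work}
For complete graphs, the factor $2$ was first beaten by Cohen-Addad, Lee and
Newman~\cite{CLN22}, using the Sherali--Adams hierarchy. Further improvements
came from a preprocessing step called preclustering~\cite{CLLN23} and from the
cluster LP~\cite{CCLLNV24}. Our function $F$ below is twice the cost of a
cluster in that LP. The polynomial-time local search of~\cite{CLPTYZ24} uses
preclustering and several rounds of sampling; with additional ideas it reaches
the factor $1.847$.

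The closest work is that of Garc\'ia-Soriano and Schohn~\cite{GS26}, also on
complete graphs. They give a deterministic approximate oracle for finding a set
whose vertex weight exceeds its cost as a cluster. They use it to solve the
cluster LP approximately, and to implement the moves of~\cite{CLPTYZ24} without
preclustering. Our search for a move is an oracle of the same kind. Theirs is
faster, taking time $2^{\mathrm{poly}(1/\delta)}n^{O(1)}$ for accuracy $\delta$.
Its proof treats clusters of small, intermediate and large cost by three
different methods, and uses a localization lemma and the weak regularity lemma.
We treat all clusters alike, and also allow the missing edges of a $k$-partite
graph.

Charging sampling errors to the optimal cost is an older idea. It appears in
the approximation schemes for a fixed number of clusters~\cite{GG06,KS09}.

\subsection{Organization}
Section~\ref{sec:alg} gives the algorithm and reduces its analysis to the
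existence of a good sparse ``guess'' for each set of vertices.
Section~\ref{sec:guess} constructs the guess, and Section~\ref{sec:kpart} bounds
its error.

\section{Approximation Algorithm}\label{sec:alg}
Let $V$ be the vertex set and $A$ the signed adjacency matrix: $A_{uv}=1$ for a
positive edge, $A_{uv}=-1$ for a negative edge, and $A_{uv}=0$ otherwise,
including when $u=v$. Let $d_u$ be the number of positive edges at $u$. We write
$[t]_+=\max(t,0)$, and $a(S)=\sum_{u\in S}a_u$ for a vector $a$. The indicator
vector of $S$ is $\one_S$.

For $z\in[0,1]^V$ and $y\in\mathbb{R}^V$, define
\begin{align*}
F(z)&=d^{\top}z-z^{\top}Az,\\
F_y(z)&=d^{\top}z-z^{\top}Ay+\sum_{u\in V}\bigl[(A(y-z))_u\bigr]_+ .
\end{align*}
We abbreviate $F(\one_S)$ to $F(S)$, and $F_y(\one_S)$ to $F_y(S)$. The positive
edges inside $S$ cancel in $F(S)$, leaving
\begin{equation}\label{eq:F}
F(S)=\#\{\text{positive edges leaving }S\}+2\,\#\{\text{negative edges inside }S\}.
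\end{equation}
Hence the values of $F$ on the clusters of any clustering add up to twice its
cost.

We think of $y$ as a guess for $z$. Whatever the guess, $F_y$ is an upper bound
on $F$: with $r=A(y-z)$,
\begin{equation}\label{eq:upper}
F_y(z)-F(z)=\sum_{u\in V}\bigl([r_u]_+-z_ur_u\bigr)\ge 0,
\end{equation}
because $0\le z_u\le 1$. Moreover, for any vector $\pi$, minimizing
$F_y(z)-\pi^{\top}z$ over $[0,1]^V$ is a linear program:
\begin{align*}
\min\quad & (d-Ay-\pi)^{\top}z+\sum_{u\in V}t_u\\
\text{subject to}\quad & t_u\ge (A(y-z))_u,\qquad t_u\ge 0,\qquad 0\le z_u\le 1
\qquad\text{for all }u\in V.
\end{align*}

Let $m=2/\delta^2$. The algorithm tries every guess in the set
\[
Y=\bigl\{(1+2\delta)\,x \;:\; x\in\{0,1,\dots,n\}^V
\text{ has at most $2m$ nonzero entries}\bigr\}.
\]
For a clustering $\calC$ and a set $S$, let $\calC+S$ be the clustering obtained
by taking the vertices of $S$ out of their clusters and making $S$ a new
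cluster. Empty clusters are discarded.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input:} A graph with positive and negative edges.\\
\textbf{Output:} A clustering $\calC$.
\begin{enumerate}\itemsep=1pt
\item Let $\calC$ be the clustering into single vertices.
\item For each $u\in V$, let $\pi_u$ be half the number of edges at $u$ that
$\calC$ violates.
\item For each $y\in Y$:
\begin{enumerate}\itemsep=1pt
\item Find $z\in[0,1]^V$ minimizing $F_y(z)-\pi^{\top}z$.
\item Change the coordinates of $z$, one at a time, to whichever of $0$ and $1$
gives the smaller value of $F(z)-\pi^{\top}z$. Call the resulting vector
$\one_{S_y}$.
\end{enumerate}
\item If $\cost(\calC+S_y)<\cost(\calC)$ for some $y$, replace $\calC$ by
$\calC+S_y$ and go to step 2. Otherwise return $\calC$.
\end{enumerate}
\end{minipage}}
\end{center}

The cost is an integer between $0$ and $\binom n2$, and it drops in every round
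but the last. Each round solves $|Y|=n^{O(1/\delta^2)}$ linear programs with
$2n$ variables. So the algorithm runs in deterministic time $n^{O(1/\delta^2)}$.

\subsection{Analysis}
The approximation ratio depends only on how well $Y$ can guess a single set.
This part of the analysis holds for every graph. It follows the factor-$2$
argument of~\cite{CLPTYZ24}.

\begin{lemma}\label{lem:alpha}
Suppose that for every $K\subseteq V$ there is a guess $y\in Y$ with
$F_y(K)\le\alpha F(K)$. Then the algorithm returns a clustering of cost at most
$2\alpha\,\OPT$.
\end{lemma}

\begin{proof}
Consider $\calC$ and $\pi$ in the last round. Passing from $\calC$ to $\calC+S$
affects only the edges with an endpoint in $S$. Of these edges, $\calC$ violates
at least $\pi(S)$, and $\calC+S$ violates at most $F(S)$, by~\eqref{eq:F}. Since
no set $S_y$ lowers the cost, $F(S_y)\ge\pi(S_y)$ for all $y\in Y$.

Fix $y\in Y$, and let $z$ be the vector found in step 3(a). The diagonal of $A$
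is zero, so $F(z)-\pi^{\top}z$ is affine in each coordinate, and step 3(b) does
not increase it. Using~\eqref{eq:upper} and then the optimality of $z$, we get
for every $K\subseteq V$,
\[
0\;\le\;F(S_y)-\pi(S_y)\;\le\;F(z)-\pi^{\top}z\;\le\;F_y(z)-\pi^{\top}z
\;\le\;F_y(K)-\pi(K).
\]
This holds for all $y\in Y$, so $\pi(K)\le\alpha F(K)$ for every $K$. Summing
over the clusters $K$ of an optimal clustering gives
$\cost(\calC)=\pi(V)\le 2\alpha\,\OPT$.
\end{proof}

\section{Choosing the Guess}\label{sec:guess}
From now on the graph is complete $k$-partite. Fix a set $K\subseteq V$. For
each $u\in V$, let $N_u$ be the set of vertices of $K$ joined to $u$ by an edge
of either sign, and let $n_u=|N_u|$. Thus $N_u$ is $K$ minus the part containing
$u$. We need one small weighted sample of $K$ that represents all the sets $N_u$
well. Since $N_u$ can be tiny when one part dominates $K$, we sample that part
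separately from the rest.

\begin{lemma}\label{lem:sample}
There is a random vector $x\in\{0,1,\dots,n\}^V$, supported on at most $2m$
vertices of $K$, such that for every $u\in V$:
\begin{enumerate}
\item[(i)] $x(N_u)\ge(1-2\delta^2)\,n_u$ always;
\item[(ii)] $\Exp[x(W)]=|W|$ and $\Var[x(W)]\le\delta^2n_u|W|$ for every
$W\subseteq N_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a part containing the most vertices of $K$, and put $L=K\cap P$ and
$R=K\setminus P$. Order $K$ so that the vertices of each part are consecutive.
Cut each $T\in\{L,R\}$ into at most $m$ nonempty intervals of size at most
$\lceil |T|/m\rceil$, called \emph{blocks}. Independently for each block $B$,
pick a uniformly random $v\in B$ and set $x_v=|B|$. All other entries of $x$ are
zero.

We first check that
\begin{equation}\label{eq:small}
|B|\le\delta^2n_u\qquad\text{for every block $B$ that meets $N_u$ and has $|B|\ge2$.}
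\end{equation}
Let $B$ be cut from $T$. Since $|B|\ge 2$, we have $|T|/m>1$, and so
$|B|\le 2|T|/m=\delta^2|T|$. It remains to see that $|T|\le n_u$. If $u\in P$,
then $T=R=N_u$. If $u\notin P$, then $N_u$ contains $L$ and omits at most $|L|$
vertices of $K$, so $n_u\ge\max(|L|,|R|)$. This proves~\eqref{eq:small}.

The set $K\setminus N_u$ is either $L$ or a possibly empty interval of $R$.
Hence at most two blocks meet both $N_u$ and $K\setminus N_u$, and
by~\eqref{eq:small} they hold at most $2\delta^2n_u$ vertices in total. The rest
of $N_u$ consists of whole blocks, and each of these contributes its size to
$x(N_u)$. This gives (i).

A block $B$ contributes $|B|$ to $x(W)$ with probability $|B\cap W|/|B|$, and
otherwise contributes $0$. The mean of this contribution is $|B\cap W|$. Its
variance is $0$ if $|B|=1$, and otherwise is at most
$|B|\,|B\cap W|\le\delta^2n_u|B\cap W|$, by~\eqref{eq:small}. Summing over the
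independent blocks gives (ii).
\end{proof}

\section{\texorpdfstring{Analysis of the Complete and $k$-partite Cases}{Analysis of the Complete and k-partite Cases}}\label{sec:kpart}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K\subseteq V$, take $x$ from Lemma~\ref{lem:sample}, and let
$y=(1+2\delta)x\in Y$. We show that
\begin{equation}\label{eq:goal}
\Exp[F_y(K)]\le(1+5\delta)F(K).
\end{equation}
Some outcome $y$ then satisfies the same bound, so Lemma~\ref{lem:alpha} applies
with $\alpha=1+5\delta$ and gives the theorem.

Let $\sigma_u=1$ for $u\in K$ and $\sigma_u=-1$ for $u\notin K$. At $z=\one_K$,
the term of $u$ in~\eqref{eq:upper} equals $[-\sigma_ur_u]_+$. That is,
\[
F_y(K)-F(K)=\sum_{u\in V}[\Delta_u]_+,
\qquad\text{where }\Delta_u=\sigma_u\bigl(A(\one_K-y)\bigr)_u .
\]
Let $W_u=\{v\in N_u:\sigma_uA_{uv}=-1\}$ and $w_u=|W_u|$. So $W_u$ consists of
the negative neighbors of $u$ in $K$ if $u\in K$, and of its positive neighbors
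in $K$ if $u\notin K$. By~\eqref{eq:F}, $\sum_u w_u=F(K)$. It therefore suffices
to prove that $\Exp\bigl[[\Delta_u]_+\bigr]\le5\delta w_u$ for each $u$.

The vector $\one_K-y$ is supported on $K$. If $n_u=0$, then $\Delta_u=0$, so
assume $n_u>0$. For $v\in K$, the number $\sigma_uA_{uv}$ is $-1$ on $W_u$, is
$1$ on the rest of $N_u$, and is $0$ elsewhere. Hence
\[
\Delta_u=\bigl(n_u-y(N_u)\bigr)+2\bigl(y(W_u)-w_u\bigr).
\]
The factor $1+2\delta$ makes the first term negative. Indeed, by
Lemma~\ref{lem:sample}(i) and $\delta\le1/4$,
\[
y(N_u)\ge(1+2\delta)(1-2\delta^2)\,n_u\ge(1+\delta)\,n_u .
\]
Writing $X=x(W_u)$, we obtain
\[
\Delta_u\;\le\;-\delta n_u+2(X-w_u)+4\delta X
\;\le\;\frac{(X-w_u)^2}{\delta n_u}+4\delta X,
\]
where the last step uses $2t-a\le t^2/a$ for $a>0$. The right-hand side is
nonnegative, so it also bounds $[\Delta_u]_+$. By Lemma~\ref{lem:sample}(ii),
\[
\Exp\bigl[[\Delta_u]_+\bigr]\;\le\;\frac{\delta^2n_uw_u}{\delta n_u}+4\delta w_u
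\;=\;5\delta w_u .
\]
This proves~\eqref{eq:goal}, and with it Theorems~\ref{thm:main}
and~\ref{thm:cmsy}.
\end{proof}

\end{document}
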